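\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kb}{\bar{k}}
\newcommand{\pp}[1]{\mathbb{A}^2_{#1}\setminus\{0\}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\title[The punctured plane over Noetherian rings]{$\A^1$-homotopy type of the punctured plane over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
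\keywords{$\A^1$-homotopy theory, motivic spheres, affine fibrations}
\subjclass[2020]{Primary 14F42; Secondary 14R10, 14R25}

\begin{document}

\begin{abstract}
We prove that over an arbitrary field, every smooth surface that is $\A^1$-weakly equivalent to $\pp{}$ is isomorphic to $\pp{}$. Choudhury and Roy proved this in characteristic zero for open subschemes of smooth affine surfaces. We then determine all connected Noetherian rings of finite dimension over which the statement holds. They are the fields and the one-dimensional seminormal $\Q$-algebras whose Picard group is killed by $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a Noetherian ring of finite Krull dimension with connected spectrum. We write $Sm/R$ for the smooth separated $R$-schemes of finite type, and $\mathbf H(R)$ for the unstable $\A^1$-homotopy category of Morel and Voevodsky \cite{mv}. The complement $\pp R$ of the zero section of the plane represents the mixed sphere $S^{3,2}$. We call $U\in Sm/R$ a \textbf{model of $S^{3,2}$} if it has relative dimension two and is isomorphic to $\pp R$ in $\mathbf H(R)$. This isomorphism need not come from a morphism of schemes. A model is \textbf{exotic} if it is not isomorphic to $\pp R$ as an $R$-scheme.

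Choudhury and Roy showed that over a field of characteristic zero, no open subscheme of a smooth affine surface is an exotic model \cite[Theorem 3.1]{cr}. The analogue for $\A^n\setminus\{0\}$ fails for $n=3$ \cite[Theorem 3.4]{cr} and for $n\geq4$ \cite{thesis}. The companion problem for $\A^2$ is treated in characteristic zero in \cite[Theorem 1.1]{cb} and \cite[Theorem 3.12]{dmo}. The thesis \cite{thesis} considers it over perfect fields, and for affine morphisms to Dedekind schemes of residue characteristic zero.

Our first result, Theorem \ref{field}, removes both hypotheses from the theorem of Choudhury and Roy: \emph{there is no exotic model over any field}. Without the embedding hypothesis, $\Spec\cO(U)$ could be a singular factorial surface such as $x^2+y^3+z^5=0$. In characteristics $2$, $3$ and $5$ the usual covering argument does not exclude this surface. Over imperfect fields one must also exclude inseparable forms of the plane. We deal with both by means of a separable family of affine lines (Proposition \ref{lines}).

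Our second result, Theorem \ref{main}, gives the exact range of base rings. \emph{There is no exotic model over $R$ if and only if}
\begin{enumerate}
\item \emph{$R$ is a field, or}
\item \emph{$R$ is a one-dimensional seminormal $\Q$-algebra and $2\Pic(R)=0$.}
\end{enumerate}
Over any one-dimensional seminormal $\Q$-algebra, the models are classified by the group $2\Pic(R)$ (Theorem \ref{curve}). The main step is to show that, over a discrete valuation ring, the coordinates of the closed fibre of a model lift to global functions (Proposition \ref{dvr}).

Section 2 refines the ghost homotopy argument of \cite[Proposition 2.2]{cr}, which rests on \cite{bhs}. Section 3 follows the approach of Miyanishi--Tsunoda and Keel--McKernan to open surfaces of negative logarithmic Kodaira dimension \cite{miy,km}. We carry it out over a separably closed field of any characteristic. Two of the exotic models in Section 4 come from examples of Winkelmann \cite{win} and Asanuma \cite{asa}.

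We use the following standard facts. Models are preserved by base change. Over a regular base, the units, the Picard group and the $K$-groups of a smooth scheme depend only on its class in $\mathbf H(R)$. So does the set of torsors under a finite group of invertible order \cite[Section 4.3]{mv}. We write $R^{[n]}$ for a polynomial ring in $n$ variables.

\section{$\A^1$-connectedness and separable log uniruledness}

In this section $k$ is any field. We show that the family of affine lines in \cite[Theorem 2.3]{cr} can be chosen separable.

For a Nisnevich sheaf $\mathcal F$, let $\cS(\mathcal F)$ be the sheafification of $\mathcal F$ modulo chains of naive $\A^1$-homotopies. The maps $X\to\cS^n(X)$ are epimorphisms, and $\varinjlim_n\cS^n(X)$ is trivial when $X$ is $\A^1$-connected \cite[Corollary 2.18]{bhs}. Call a morphism in $Sm/k$ \emph{separable} if it is smooth on a dense open subset of its source.

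\begin{proposition}\label{lines}
Let $X\in Sm/k$ be $\A^1$-connected of positive dimension. There are a connected $W\in Sm/k$ and a morphism $H:\A^1\times W\to X$ such that $H(0,-)$ is smooth and $\partial H/\partial t$ is not identically zero.
\end{proposition}

\begin{proof}
It is enough to find $H$ depending on $t$ with $H(0,-)$ separable. Indeed, we may shrink $W$. If $\partial H/\partial t=0$, then $k$ has characteristic $p>0$ and $H$ factors through $t\mapsto t^p$. Removing this factor does not change $H(0,-)$, and this can happen only finitely often.

Suppose that no such $H$ exists. We claim that if $f,g:T\to X$ agree in $\cS^n(X)(T)$ and $f$ is separable, then $f=g$. Applied to the two projections $X\times X\to X$, the claim gives a contradiction.

The claim is clear for $n=0$. Assume it for $n$, and let $f$ and $g$ agree in $\cS^{n+1}(X)(T)$. We may take $T$ connected and shrink it freely. Then $f$ and $g$ are joined by a chain of homotopies in $\cS^n(X)$. It suffices to show that if $h\in\cS^n(X)(\A^1_T)$ and $h(0)=f$, then $h(1)=f$ after shrinking $T$.

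Lift $h$ to $\phi:V\to X$ on a Nisnevich covering $V\to\A^1_T$. After shrinking $T$, the zero section lifts to $\theta:T\to V$, and $\phi\theta=f$ by induction. So $\phi$ is separable on the component $V_1$ containing $\theta(T)$. For any component $V_j$, the scheme $V_1\times_{\A^1_T}V_j$ is non-empty and \'etale over both factors. The two pullbacks of $\phi$ to it are equal by induction. Hence $\phi$ is separable on every $V_j$. By induction again, the two pullbacks agree on all of $V\times_{\A^1_T}V$. Thus $\phi$ descends to a morphism $\A^1_T\to X$ which lifts $h$ and equals $f$ at $t=0$. By assumption it does not depend on $t$, so $h(1)=f$.
\end{proof}

\section{Models of $S^{3,2}$ over a field}

In this section we prove Theorem \ref{field}. Let $U$ be a model over a field $k$ of characteristic $p\geq0$, and put $A=\cO(U)$. For every field extension $k'/k$, the surface $U_{k'}$ is connected and $\A^1$-connected, and
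\begin{equation}\label{inv}
\Pic(U_{k'})=0,\qquad \cO(U_{k'})^*=k'^*.
\end{equation}
So $A_{k'}=\cO(U_{k'})$ is factorial. The complement of a non-empty affine open subset of $U$ is a principal divisor. Therefore $U$ is quasi-affine, that is, open in $\Spec A$.

\emph{Until Theorem \ref{field} we assume that $k$ is separably closed.} Our aim is to prove $A\cong k^{[2]}$. The first lemma is a version of Miyanishi's characterisation of the plane.

\begin{lemma}\label{cylinder}
If $U$ has a non-empty open subset of the form $\A^1\times C$, then $A\cong k^{[2]}$.
\end{lemma}

\begin{proof}
We may take $C$ affine. Let $A_i\subset A$ consist of the elements of degree at most $i$ in the coordinate of $\A^1$. These subspaces commute with field extension. The complement of the cylinder has an equation $h\in A_0$, and $\cO(C)=A_0[1/h]$.

Every factor of a non-zero element of $A_0$ lies in $A_0$. So $A_0$ is factorial with constant units, and it is the ring of a regular affine curve containing $C$. The same holds over $\kb$, whence $A_0\otimes\kb\cong\kb^{[1]}$. Let $z\in A_0$ generate the ideal of a $k$-point of $C$. It generates a maximal ideal of $\kb^{[1]}$, so $A_0=k[z]$.

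We now work over $\kb$. Each $z-c$ is prime in $A_{\kb}$. Choose $u\in A_{\kb}$ of degree one. If $u$ is congruent to a constant $c'$ modulo some $z-c$, replace $u$ by $(u-c')/(z-c)$. This divides the non-zero regular form $dz\wedge du$ by $z-c$, so the process stops. Then $u$ is transcendental over $\kb$ modulo every $z-c$. Since $A_{\kb}\subset\kb(z)[u]$, clearing denominators gives $A_{\kb}=\kb[z,u]$.

It follows that $A_1/A_0$ is an invertible, hence free, $k[z]$-module. If $u\in A_1$ lifts a generator, then $A=k[z,u]$, as one checks over $\kb$.
\end{proof}

We need two results that hold over imperfect fields.
\begin{enumerate}
\item[(a)] If $(S,D)$ is a regular projective surface with a simple normal crossing divisor, the $(K_S+D)$-minimal model program exists. It ends with a $\Q$-factorial dlt pair which is a minimal model or a Mori fibre space \cite[Theorem 1.1]{tanaka}.
\item[(b)] Let $(Y,B)$ be a plt surface pair with $B$ reduced. Then $B$ is regular. Over each singular point $P_i$ of $Y$ on $B$, the minimal resolution has a chain of projective lines over $k(P_i)$, which meets the strict transform of $B$ transversally at one end. If $m_i\geq2$ is the absolute determinant of the chain, then
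\[
(K_Y+B)|_B=K_B+\Delta,\qquad \Delta=\sum_i(1-1/m_i)P_i.
\]
See \cite[3.35, 3.36]{kollar}.
\end{enumerate}

\begin{lemma}\label{mmp}
The surface $U_{\kb}$ is rational. If $A\not\cong k^{[2]}$, then $\Spec A\setminus U$ is finite and $\Spec A=Y\setminus B$ for a projective plt pair $(Y,B)$ with the following properties: $B\cong\PP^1_k$ is ample, $H^1(Y,\cO_Y)=0$, and $K_Y+B\sim-bB$ for an integer $b\geq1$.
\end{lemma}

\begin{proof}
Choose a regular projective compactification $S$ of $U$ whose boundary $D$ is a simple normal crossing divisor. By \eqref{inv}, the components of $D$ form a basis of $\Pic(S)$.

\smallskip
\textbf{Step 1:} \emph{$K_S+D$ is not pseudo-effective.}
Restrict the family of Proposition \ref{lines} to a smooth curve $C\subset W$ with a general tangent direction at a general $k$-point. We get a generically \'etale map $\A^1\times C\to U$. After shrinking $C$ it extends to $\psi:\PP^1\times C\to S$.

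The surface $S$ and the strata of $D$ are regular, so they are smooth at their $k$-points. The $k$-points of $\{\infty\}\times C$ are dense. Shrinking $C$ again, we may therefore assume that $(S,D)$ is log smooth along the image of $\psi$. Pullback of logarithmic forms gives a non-zero map
\[
\psi^*\cO(K_S+D)\longrightarrow\cO(K_{\PP^1\times C}+\{\infty\}\times C).
\]
So $K_S+D$ has negative degree on the moving curves $\psi(\PP^1\times\{c\})$.

In particular, the plurigenera of $S$ vanish. Hence $H^2(S,\cO_S)=0$ and $\Pic^0_{S/k}$ is smooth. Its $k$-points are dense, and they form an $\ell$-divisible subgroup of the free group $\Pic(S)$ for any prime $\ell\neq p$. Thus $\Pic^0_{S/k}=0$. It follows that $H^1(S,\cO_S)=0$, and that $\rho(S)$ is the number of components of $D$. The same argument over $\kb$, with Castelnuovo's criterion, shows that $U_{\kb}$ is rational.

\smallskip
\textbf{Step 2:} \emph{The cases that give a cylinder.}
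By (a) there is a birational morphism $\mu:S\to Y$ such that $(Y,B=\mu_*D)$ is a dlt Mori fibre space. Outside finitely many points, $Y\setminus B$ is an open subset of $U$. Also $B\neq0$, because its components generate $\Cl(Y)$.

Suppose that the base is a curve, and let $\Phi$ be the generic fibre. Then $\deg(K_\Phi+B|_\Phi)<0$. Since $U$ contains no complete curve, $B|_\Phi\neq0$. So $\deg K_\Phi=-2$ and $B|_\Phi$ is a rational point. Thus $\Phi\setminus B$ is an affine line, and Lemma \ref{cylinder} applies.

Suppose that $\rho(Y)=1$ and that $B$ has distinct components $B_1,B_2$. A relation $n_1B_1\sim n_2B_2$ defines a pencil. Its base points lie in $B_1\cap B_2$, where the dlt pair has simple normal crossings. We resolve the pencil by blowing up nodes of the boundary, and add the exceptional curves to the boundary. These blow-ups are crepant. Since $-(K_Y+B)$ is ample, the preceding argument applies to the generic fibre of the Stein factorisation.

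\smallskip
\textbf{Step 3:} \emph{The remaining case.}
Now $\rho(Y)=1$ and $B$ is irreducible, so $(Y,B)$ is plt and $\Cl(Y)=\Z B$. This gives $b$. The map $\mu$ contracts $\rho(S)-1$ curves, and these must be the other components of $D$. So $U$ has finite complement in the normal affine surface $Y\setminus B$, which is therefore $\Spec A$.

A non-constant map $\A^1_k\to\Spec A$ extends to $\PP^1_k$ and sends $\infty$ to a $k$-point of $B$. As $B$ is regular and $\deg K_B<0$, we get $B\cong\PP^1_k$. Finally, $H^1(Y,\cO_Y)$ injects into $H^1(S,\cO_S)=0$.
\end{proof}

\begin{lemma}\label{list}
Suppose that $A\not\cong k^{[2]}$. Then $A\cong k[x,y,z]/(F)$, where $F$ is the sum of one of the following polynomials $F_0$ and terms of lower weight. Here $\lambda\in k\setminus k^p$ and $m\geq2$. In case {\rm I} the assertion is made only over $\kb$.
\[
\begin{array}{c|c|l|l}
 &p&F_0&\text{weights of }x,y,z\\ \hline
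\mathrm{I}&\text{any}&x^2+y^3+z^5&15,\ 10,\ 6\\
\mathrm{II}&2&x^2+\lambda y^2+yz^m&m,\ m,\ 1\\
\mathrm{III}&2&x^2+\lambda y^2+z^m\quad(m\text{ odd})&m,\ m,\ 2\\
\mathrm{IV}&2&x^2+zy^2+\lambda z^{m+1}&m+1,\ m,\ 2\\
\mathrm{V}&2&x^2+y^3+\lambda z^4&6,\ 4,\ 3\\
\mathrm{VI}&3&x^2-y^3-\lambda z^3&3,\ 2,\ 2
\end{array}
\]
\end{lemma}

\begin{proof}
Take $(Y,B)$ from Lemma \ref{mmp}. Filter $A$ by the order of the pole along $B$, and let $G$ be the associated graded ring. Generators of $G$ lift to generators of $A$, and a defining relation lifts with them. So it suffices to show that $G$ is $k^{[2]}$ or $k[x,y,z]/(F_0)$.

\smallskip
\textbf{Step 1:} \emph{A formula for $G$.}
Let $\nu:\widetilde Y\to Y$ be the minimal resolution, and identify $B$ with its strict transform $\widetilde B$. Choose a rational function $\theta$ with a simple pole along $B$, and put
\[
L=(\nu^*B+\operatorname{div}\theta)|_{\widetilde B}.
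\]
The coefficient of $L$ at $P_i$ lies in $\frac1{m_i}\Z$, and its other coefficients are integers. Moreover,
\begin{equation}\label{adj}
\deg L=B^2>0,\qquad bL\sim-K_B-\Delta,
\end{equation}
where $\sim$ means that the difference is an integral principal divisor. In particular $\deg\Delta<2$. We claim that $f\mapsto(f/\theta^n)|_B$ gives an exact sequence
\[
0\to\cO_Y((n-1)B)\to\cO_Y(nB)\to\cO_B(\lfloor nL\rfloor)\to0.
\]

Only surjectivity needs proof. Write $\nu^*(K_Y+B)=K_{\widetilde Y}+\widetilde B+\Gamma$ and put $M=\lceil n\nu^*B-\Gamma\rceil$. Over $Y$, the divisor $M-\widetilde B-K_{\widetilde Y}$ is numerically equivalent to an exceptional divisor with coefficients in $[0,1)$. So $R^1\nu_*\cO(M-\widetilde B)=0$ by relative vanishing for surfaces \cite[Theorem 10.4]{kollar}. Therefore $\nu_*\cO(M)\subset\cO_Y(nB)$ maps onto $\cO_B(\lceil nL-\Delta\rceil)=\cO_B(\lfloor nL\rfloor)$, as claimed.

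For $n\geq0$ we have $\deg\lfloor nL\rfloor\geq-\deg\Delta>-2$. Induction on $n$ now gives $H^1(Y,\cO_Y(nB))=0$, and hence
\[
G=\bigoplus_{n\geq0}H^0(\PP^1_k,\cO(\lfloor nL\rfloor))\,\theta^n.
\]

\textbf{Step 2:} \emph{Suppose that every $P_i$ is rational.}
Then $\widetilde Y$ is smooth along $\nu^{-1}(B)$. Over $\kb$, this curve is a connected component of the boundary divisor of a smooth compactification of $U_{\kb}$. The boundary components form a basis of the Picard lattice of this rational surface, and that lattice is unimodular. So the determinant $\pm B^2\prod m_i$ of $\nu^{-1}(B)$ is $\pm1$. Thus $\deg L=1/\prod m_i$, which forces the $m_i$ to be pairwise coprime.

If there are at most two points, we may write $L\sim\frac{e_1}{m_1}(0)+\frac{e_2}{m_2}(\infty)$, allowing $m_i=1$. Then $G$ is the algebra of the monoid
\[
\{(j,n)\in\Z^2: m_1j+e_1n\geq0,\ -m_2j+e_2n\geq0\}.
\]
Since $m_1e_2+m_2e_1=1$, we get $G\cong k^{[2]}$.

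Otherwise $\deg\Delta<2$ forces $(m_1,m_2,m_3)=(2,3,5)$, and $b=1$. The sections of degrees $15,10,6$ with divisors $\frac12P_1,\frac13P_2,\frac15P_3$ generate $G$. The space $G_{30}$ has dimension two, which gives the relation in case I.

\smallskip
\textbf{Step 3:} \emph{Suppose that some $P=P_i$ is not rational.}
Its degree is a power of $p$. Since $\deg\Delta<2$, this degree is $p$, and $p\in\{2,3\}$. There is at most one other point $Q$ in $\Delta$, and it is rational. Choose a coordinate $\zeta$ with $Q=\infty$; if there is no other point, just put $Q=\infty$. Then $P$ has an equation $q=\zeta^p+\lambda$ with $\lambda\notin k^p$.

For $p=2$ the divisor $\Delta$ is one of
\[
(1-\tfrac1m)P,\qquad \tfrac12P+(1-\tfrac1m)Q,\qquad \tfrac23P+\tfrac12Q.
\]
For $p=3$ it is $\frac12P$. Compare degrees and denominators in \eqref{adj}. We find $b=1$, except that the first divisor also allows $b=2$ with $m$ odd. This determines $L$ up to linear equivalence, as follows.
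\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l|l}
 &L&z&y&x\\ \hline
\mathrm{II}&\frac1mP&\theta&\theta^m/q&\zeta y\\
\mathrm{III}&\frac{m+1}{2m}P-Q&\theta^2/q&\theta^m/q^{(m+1)/2}&\zeta y\\
\mathrm{IV},\ m\text{ odd}&\frac{m+1}mQ-\frac12P&q\theta^2&q^{(m+1)/2}\theta^m&\zeta z^{(m+1)/2}\\
\mathrm{IV},\ m\text{ even}&\frac{m+1}mQ-\frac12P&q\theta^2&\zeta z^{m/2}&q^{m/2+1}\theta^{m+1}\\
\mathrm{V}&\frac32Q-\frac23P&q^2\theta^3&q^3\theta^4&\zeta z^2\\
\mathrm{VI}&2Q-\frac12P&q\theta^2&\zeta z&q^2\theta^3
\end{array}
\]
If $\lfloor nL\rfloor=iP+jQ$, then $G_n$ consists of the elements $q^{-i}f(\zeta)\theta^n$ with $\deg f\leq pi+j$. In each row, every such degree of $f$ is attained by a monomial in $x,y,z$. So these elements generate $G$. They satisfy the irreducible relation $F_0=0$.
\end{proof}

To exclude these equations we use the usual recognition procedure for rational double points, which is valid in all characteristics \cite[Section 24]{lipman}. Suppose that $f\in\kb[[X,Y,T]]$ defines a point of type $E_8$. Then:
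\begin{enumerate}
\item[(E1)] The quadratic part of $f$ is a square. Otherwise the type is $A_n$.
\item[(E2)] If it is $X^2$, the cubic part is a cube modulo $X$. Otherwise the type is $D_n$.
\item[(E3)] If this cube is $\pm Y^3$, the terms in $X^2,XT^2,T^4$ form a square. Otherwise the type is $E_6$.
\item[(E4)] If this square is $X^2$, the monomial $YT^3$ is absent. Otherwise the type is $E_7$.
\end{enumerate}

\begin{proposition}\label{plane}
We have $A\cong k^{[2]}$.
\end{proposition}

\begin{proof}
We exclude the six cases of Lemma \ref{list}.

\smallskip
\textbf{Step 1:} \emph{The conics.}
In cases II and III we have
\[
F=x^2+\lambda y^2+\alpha(z)x+\beta(z)y+\varphi(z).
\]
Since $F_0$ is irreducible over $\kb$, the weight is additive on products in $A_{\kb}$. For $c\in\kb$, the element $z-c$ has the least positive weight. So it is irreducible, hence prime.

If $c$ were a root of $\sqrt\lambda\,\alpha+\beta$, then $F(x,y,c)$ would be a quadratic polynomial in $x+\sqrt\lambda\,y$, and $z-c$ would not be prime. Thus $\sqrt\lambda\,\alpha+\beta$ is constant, and so are $\alpha$ and $\beta$. This excludes case II, where $\deg\beta=m$.

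In case IV, $F$ defines an affine conic over $\kb(z)$ with a factorial coordinate ring. Its quadratic part $x^2+cxy+(z+c')y^2$ is anisotropic, so every place at infinity has even degree. By Tsen's theorem the conic has a rational point, necessarily in its affine part. The divisor of a generator of the ideal of that point then has odd degree, which is impossible.

\smallskip
\textbf{Step 2:} \emph{In cases {\rm I}, {\rm V} and {\rm VI} there is a point of type $E_8$.}
Let $Z\subset\PP_{\kb}(3,2,1,1)$ be the sextic
\[
s^6F(x/s^3,y/s^2,z/s)=0.
\]
It avoids the singular points of the ambient space. The curve $C=\{s=0\}$ is integral, with equation $x^2\pm y^3=0$, and $Z\setminus C=\Spec A_{\kb}$. So $Z$ is normal and Gorenstein, with $K_Z=-C$ and $C^2=1$. Since $Z$ is rational and $H^2(Z,\cO_Z)=0$, the Leray spectral sequence shows that its singularities are rational. They are therefore rational double points, and the minimal resolution has Picard number $9$.

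By \eqref{inv}, the total transform of $C$ and the exceptional curves form a basis of its Picard lattice. The first class is orthogonal to the others. So the exceptional curves span a unimodular root lattice of rank $8$. Hence $Z$ has exactly one singular point, and it has type $E_8$.

\smallskip
\textbf{Step 3:} \emph{Normal forms.}
In case I, $Z$ is smooth along $C$. Translate its singular point to the origin. The monomials of weight less than $30$ and ordinary degree at least two are
\[
xy,\ xz,\ y^2,\ yz,\ z^2;\qquad y^2z,\ yz^2,\ z^3;\qquad xz^2,\ z^4;\qquad yz^3.
\]
By (E1)--(E3), substitutions of the form $x\mapsto x+cy+c'z$, $y\mapsto y+cz$ and $x\mapsto x+cz^2$ remove the first three groups in turn. They preserve $F_0$. The last monomial is then absent by (E4). So we may assume $F=x^2+y^3+z^5$.

In cases V and VI, the singular point is $x=y=s=0$ in the chart $z=1$. In case V, a substitution $y\mapsto y+cz$ over $k$ removes the term $y^2z$. Let $c_1,\dots,c_5\in k$ be the coefficients of $xy,xz,yz^2,z^3,yz$. The local equation has quadratic part $X^2$, where $X=x+\sqrt\lambda\,s$. Its cubic part modulo $X$ is
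\[
y^3+(c_1\sqrt\lambda+c_3)ys^2+(c_2\sqrt\lambda+c_4)s^3.
\]
So (E2) gives $c_1=c_2=c_3=c_4=0$. After the term in $s^4$ is absorbed into $X^2$, (E4) gives $c_5=0$.

In case VI, complete the square in $x$. Let $Q(y,z)$ be the remaining quadratic part in $y,z$. In the local coordinates $x$, $y+\lambda^{1/3}s$, $s$, the coefficient of $s^4$ is $Q(-\lambda^{1/3},1)$. It vanishes by (E3). Since $\lambda^{1/3}$ has degree three over $k$, we get $Q=0$.

In cases III, V and VI the equation now reads
\begin{equation}\label{wild}
\varphi(w)=N+M,
\end{equation}
where $\varphi$ is a polynomial of degree $m$ prime to $p$, and the data are as follows.
\[
\begin{array}{c|c|c|c|l|l}
 &p&m&w&N&M\\ \hline
\mathrm{III}&2&\geq3&z&x^2+\lambda y^2&cx+c'y\\
\mathrm{V}&2&3&y&x^2+\lambda z^4&cx+c'z+c''z^2\\
\mathrm{VI}&3&2&x&y^3+\lambda z^3&cy+c'z
\end{array}
\]

\textbf{Step 4:} \emph{Cases {\rm III}, {\rm V} and {\rm VI} are impossible.}
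Put $\kappa=k(W)$ in Proposition \ref{lines}. We get an embedding $A\subset\kappa[t]$ whose image is not contained in $\kappa$. Evaluation at $t=0$ makes $\kappa$ a separable extension of $k(U)$. So if $f\in A$ and $df\neq0$, there is a $k$-derivation $\partial$ of $\kappa$ with $\partial f\neq0$. Here $\partial$ acts on the coefficients of polynomials in $t$, so it does not raise degrees. Also $\lambda\notin\kappa^p$.

In \eqref{wild} we have $dN=0$, and $dM$ has constant coefficients. These coefficients are not all zero, since otherwise $\Spec A_{\kb}$ would be singular along the curve $\varphi'(w)=0$. Hence $dw\neq0$ on $U$. Choose $\partial$ with $\partial w\neq0$.

Let $d$ be the larger of the $t$-degrees of the two variables other than $w$. Then $d>0$, for otherwise $A\subset\kappa$. The leading terms in $N$ cannot cancel, because $\lambda\notin\kappa^p$. So $\deg N\geq pd$ and $\deg N>\deg M$. This gives $m\deg w\geq pd$. On the other hand, $\varphi'(w)\partial w=\partial M$ gives $(m-1)\deg w\leq d$. Thus $(m-1)p\leq m$, which is false in each row.

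\smallskip
\textbf{Step 5:} \emph{Case {\rm I} is impossible.}
We may take $k=\kb$. Then $U$ is open in $\{x^2+y^3+z^5=0\}\setminus\{0\}$. If $30$ is invertible in $k$, this surface is the quotient of $\pp k$ by a free action of the binary icosahedral group. So $U$ has a non-trivial torsor under a group of order $120$. But $\pp k$ has no such torsor.

If $p\in\{2,3,5\}$, write the equation as $w^p+u^a+v^c=0$, where $\{p,a,c\}=\{2,3,5\}$. Take $A\subset\kappa[t]$ as in Step 4. The line avoids the origin, so $u$ and $v$ are coprime. Since $du\neq0$, we can choose $\partial$ with $\partial u\neq0$. The relation
\[
au^{a-1}\partial u=-cv^{c-1}\partial v
\]
shows that $v^{c-1}$ divides $\partial u$ and that $u^{a-1}$ divides $\partial v\neq0$. Hence
\[
(a-1)(c-1)\deg u\leq(c-1)\deg v\leq\deg u.
\]
As $(a-1)(c-1)\geq2$, both $u$ and $v$ are constant, and so is $w$. This contradicts $A\not\subset\kappa$.
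\end{proof}

\begin{theorem}\label{field}
Let $k$ be any field and let $U$ be a smooth separated $k$-surface. If $U\cong\pp k$ in $\mathbf H(k)$, then $U\cong\pp k$ as a $k$-scheme.
\end{theorem}

\begin{proof}
By Proposition \ref{plane}, $\cO(U)$ becomes a polynomial ring over the separable closure of $k$. Separable forms of the plane are trivial \cite[Theorem 3]{kamb}. Thus $U=\A^2_k\setminus\Sigma$, and $\Sigma$ is finite by \eqref{inv}. The localisation sequence gives
\[
\operatorname{coker}\bigl(K_1(k)\to K_1(U)\bigr)\cong G_0(\Sigma),
\]
compatibly with field extension. The right side is the group of zero-cycles on $\Sigma$. Comparing with $\pp k$, we see that this group is $\Z$ and that $G_0(\Sigma)\to G_0(\Sigma_{\kb})$ is bijective. So $\Sigma$ is a single point. Base change preserves the degree of a zero-cycle, so this point has degree one.
\end{proof}

\section{Models of $S^{3,2}$ over a ring}

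In this section we classify the models over one-dimensional seminormal $\Q$-algebras. We then construct exotic models over all other rings that are not fields.

\subsection{Characterisation over a DVR}
The group $H^1(\pp{},\cO)$ is not zero, so there is a possible obstruction to lifting functions from the closed fibre of a model. We lift lines instead, and find their equations on the generic fibre.

\begin{proposition}\label{dvr}
There is no exotic model over a discrete valuation ring $R$ containing $\Q$.
\end{proposition}

\begin{proof}
Let $\pi$ be a uniformiser, $K$ the fraction field and $k$ the residue field. Let $U$ be a model and put $A=\cO(U)$. Since $U$ is regular and $\Pic(U)=0$, it is quasi-affine. By Theorem \ref{field}, both fibres are punctured planes. Thus
\[
A[1/\pi]=K[x,y],\qquad A/\pi A\subset\cO(U_k)=k[\xi,\eta].
\]
We show that this inclusion is an equality and that $A$ is finitely generated. The ring $A$ commutes with flat base change, so for these two assertions we may assume that $R$ is complete.

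\smallskip
\textbf{Step 1:} \emph{$A/\pi A=k[\xi,\eta]$.}
Rescale $x,y$ so that they lie in $A$. If $x\equiv c\pmod\pi$ with $c\in R$, replace $x$ by $(x-c)/\pi$. This lowers the order of vanishing of the relative form $dx\wedge dy$ along $U_k$. So after finitely many steps the reduction $\bar x\in k[\xi,\eta]$ is non-constant.

Let $\ell\subset\A^2_k$ be a line which avoids the origin and on which $\bar x$ is non-constant. Let $\mathfrak U$ be the $\pi$-adic completion of $U$. By smoothness, $\ell\subset U_k$ lifts to a closed immersion
\[
\mathfrak l=\Spf R\langle\tau\rangle\hookrightarrow\mathfrak U.
\]
Since $\bar x|_\ell$ is non-constant, the homomorphism of Tate algebras $K\langle x,y\rangle\to K\langle\tau\rangle$ is finite. Its kernel is a prime of height one. The ring $K\langle x,y\rangle$ is factorial, so the kernel has a generator $g\in R\langle x,y\rangle$. The zero locus of $g$ in the closed unit bidisc is reduced, and by finiteness it is exactly the image of the rigid disc $\mathfrak l_K$.

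As $U$ is separated, the rigid generic fibre $\mathfrak U_K$ is an open subspace of $U_K^{\mathrm{an}}$ \cite[Theorem 5.3.1]{conrad}. So $(x,y)$ embeds it as an open subspace of the bidisc. Hence the zero scheme of $g$ on $\mathfrak U_K$ is $\mathfrak l_K$.

Write $g=\pi^ag'$ on $\mathfrak U$, with $g'$ non-zero modulo $\pi$. Since $U_k$ is integral, the zero scheme of $g'$ is flat over $R$. It has the same generic fibre as $\mathfrak l$, so it equals $\mathfrak l$. Thus $g'$ reduces to a linear equation of $\ell$. Choose $g_0\in R[x,y]$ congruent to $g$ modulo $\pi^{a+1}$. Then $g_0/\pi^a$ lies in $A$ and has the same reduction as $g'$. Applying this to two non-parallel lines proves the assertion.

\smallskip
\textbf{Step 2:} \emph{$A$ is finitely generated.}
Choose a finitely generated subalgebra $A'\subset A$ such that $U$ is open in $X'=\Spec A'$, $A'[1/\pi]=K[x,y]$, and $A'\to k[\xi,\eta]$ is onto. Since $R$ is excellent, we may take $A'$ normal. The plane $\Spec k[\xi,\eta]$ is an irreducible component of $X'_k$. It can meet the other components only at its origin.

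The completed local ring of $X'$ at that point is a domain of dimension three. A hypersurface in such a ring has connected punctured spectrum \cite[XIII, Th\'eor\`eme 2.1]{sga2}. So the plane is disjoint from the rest of $X'_k$, which is therefore a Cartier divisor on $X'$. Removing this divisor leaves a normal affine scheme of finite type. The complement of $U$ in it has codimension at least two, so its ring of functions is $A$.

\smallskip
\textbf{Step 3:} \emph{The punctures form a section.}
We return to the original ring $R$. Sathaye's theorem \cite[Theorem 1]{sathaye} says that a finitely generated flat $R$-algebra whose two fibres are polynomial rings in two variables is $R^{[2]}$. So $U=\A^2_R\setminus\Sigma$, where $\Sigma$ has one rational point in each fibre. Thus $\Sigma$ is a section or consists of two isolated points. As in Theorem \ref{field}, the localisation sequence gives
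\[
G_0(\Sigma)\cong\operatorname{coker}\bigl(K_1(R)\to K_1(U)\bigr)\cong G_0(R)=\Z.
\]
Two isolated points would give $\Z^2$. So $\Sigma$ is a section, and we translate it to zero.
\end{proof}

\subsection{Seminormal rings of dimension one}
Seminormal rings are understood to be reduced. For a vector bundle $E$, let $E^\circ$ be the complement of the zero section.

\begin{theorem}\label{curve}
Let $R$ be a one-dimensional seminormal Noetherian $\Q$-algebra with connected spectrum. Then $L\mapsto(\cO\oplus L)^\circ$ is a bijection from $2\Pic(R)$ to the set of isomorphism classes of models of $S^{3,2}$ over $R$.
\end{theorem}

\begin{proof}
Let $U$ be a model.

\smallskip
\textbf{Step 1:} \emph{If $U$ is standard over every local ring of $R$, then $U\cong E^\circ$ for a bundle $E$ of rank two.}
The local isomorphisms spread out to a Zariski covering of $\Spec R$. So $\cO(U)$ is finitely presented and locally polynomial. Such an algebra is the symmetric algebra of a projective module \cite{bcw}. The reduced complement of $U$ in its spectrum is locally a section, hence a section. We translate it to zero.

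\smallskip
\textbf{Step 2:} \emph{$U$ is standard if $(R,\mathfrak m,k)$ is local.}
The normalisation $\widetilde R$ is a finite product of semilocal principal ideal domains. By seminormality its Jacobson radical is $\mathfrak m$. So $\widetilde R/\mathfrak m$ is a product of fields, and $R=\widetilde R\times_{\widetilde R/\mathfrak m}k$.

Proposition \ref{dvr} and Step 1 trivialise $U$ over $\widetilde R$. Theorem \ref{field} trivialises it over $k$. Over $\widetilde R/\mathfrak m$, the two trivialisations differ by an automorphism of the plane fixing the origin. By the Jung--van der Kulk theorem, this is a product of linear maps and maps $(x,y)\mapsto(x+yf(y),y)$. All of these lift to $\widetilde R$, so we may assume that the trivialisations agree. Since $U$ is flat over $R$, their coordinate functions glue. They define a morphism $U\to\pp R$ which is an isomorphism on all geometric fibres, hence an isomorphism.

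\smallskip
\textbf{Step 3:} \emph{The determinant is a square.}
Since $\dim R=1$, every bundle $E$ of rank two is isomorphic to $\cO\oplus L$ with $L=\det E$. Suppose that $E^\circ$ is a model. The homotopy cofibre of $E^\circ\to\Spec R$ is the Thom space of $E$. So $E$ and $\cO^2$ have equivalent Thom spaces.

We use \'etale cohomology with coefficients in $\Z/2$, together with its Steenrod squares. These factor through $\mathbf H(R)$ because $2$ is invertible. The reduced cohomology of the Thom space is free over $H^*(R)$ on the Thom class $u_E$. This is the only non-zero class in degree four, so the equivalence preserves it.

For a line bundle we have $Sq^2u_L=u_L^2=c_1(L)u_L$. Since $u_L$ lifts to $\mu_4$-coefficients, we also have $Sq^1u_L=\rho u_L$, where $\rho\in H^1(R)$ is the class of $-1$. The Cartan formula gives
\[
Sq^2u_E=(c_1(L)+\rho^2)u_E.
\]
Comparing with $\cO^2$, we get $c_1(L)=0$ in $H^2(R,\mu_2)$. By the Kummer sequence, $L\in2\Pic(R)$.

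\smallskip
\textbf{Step 4:} \emph{Each square occurs exactly once.}
For line bundles $L_1,L_2$, the standard covering by two open sets identifies $(L_1\oplus L_2)^\circ$ in $\mathbf H(R)$ with the homotopy pushout of
\[
L_1^\circ\longleftarrow L_1^\circ\times_RL_2^\circ\longrightarrow L_2^\circ.
\]
Inversion gives $M^\circ\cong(M^{-1})^\circ$ for any line bundle $M$; compare \cite{rondigs}. So $(M\oplus M)^\circ$ and $(M\oplus M^{-1})^\circ$ are isomorphic in $\mathbf H(R)$. These two bundles are $\cO\oplus M^2$ and $\cO^2$. Hence $(\cO\oplus M^2)^\circ$ is a model.

Finally, an isomorphism $E^\circ\cong E'^\circ$ extends to an isomorphism of $R$-schemes $E\cong E'$ which preserves the zero sections. Taking normal bundles gives $\det E\cong\det E'$.
\end{proof}

\subsection{Exotic models}
We use the following observation to show that our examples are exotic.

\begin{lemma}\label{extend}
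Let $X\in Sm/R$ have affine planes as fibres, and let $\sigma$ be a section. If $X\setminus\sigma\cong\pp R$ as $R$-schemes, then $X\cong\A^2_R$.
\end{lemma}

\begin{proof}
The section is locally defined by a regular sequence of length two. So the coordinate functions extend to $X$. The resulting morphism $X\to\A^2_R$ is an isomorphism on each fibre, hence an isomorphism.
\end{proof}

\begin{proposition}\label{exotic}
There is an exotic model over $R$ in each of the following cases.
\begin{enumerate}
\item $R$ is not reduced.
\item $R$ is reduced and not seminormal.
\item $\dim R\geq2$.
\item $R$ is reduced, $\dim R=1$, and $R$ is not a $\Q$-algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Case 1:}
Choose $\epsilon\neq0$ with $\epsilon^2=0$. Form $U$ by gluing the open subsets $\{x\neq0\}$ and $\{y\neq0\}$ of $\A^2_R$ along
\[
(x,y)\longmapsto\Bigl(x+\frac{\epsilon}{xy},\,y\Bigr).
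\]
Over $R/\epsilon$ this is the punctured plane. The functor $\mathbf H(R)\to\mathbf H(R/\epsilon)$ is fully faithful, by the gluing theorem \cite[Section 3.2, Theorem 2.21]{mv} with empty open complement. So $U$ is a model.

The obstruction to lifting the function $x$ from $R/\epsilon$ to $R$ is the class of $\epsilon/(xy)$ in $H^1(U,\epsilon\cO_U)=\bigoplus_{i,j<0}\epsilon R\,x^iy^j$. This class is non-zero. On $\pp R$ every function lifts, so $U$ is exotic.

\smallskip
\textbf{Case 2:}
By the Traverso--Swan theorem \cite{swan}, there is a non-trivial line bundle $L$ on $\A^1_R$ whose restriction $L_0$ to the origin is trivial. Let $X$ be its total space, and let $\sigma$ be the zero of $L_0$. The relative canonical bundle of $X$ restricts to $L^{-1}$ on the zero section of $L$. So $X\not\cong\A^2_R$.

Choose a bundle $P$ with $L\oplus P\cong\cO^n$. The total space $\A^1\times\A^n$ of this sum is a vector bundle over $X$, and the preimage of $\sigma$ is $\{0\}\times P_0$. Since $\A^n=L_0\times_RP_0$, the complement of this preimage is $(\pp R)\times_RP_0$. So $X\setminus\sigma$ is a model. It is exotic by Lemma \ref{extend}.

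\smallskip
\textbf{Case 3:}
We use Winkelmann's quotient \cite{win}, whose $\A^1$-homotopy type was studied in \cite{ad}. Choose $a,b\in R$ such that $(a,b)$ has a minimal prime of height two. Put
\[
Q=\{ax+by=z(1+z)\}\subset\A^3_R,\qquad X=Q\setminus\{a=b=1+z=0\},
\]
and let $\sigma$ be the origin. The scheme $Q$ is smooth over $R$, and the fibres of $X$ are affine planes. Since $Q\setminus X$ has a component of codimension two, $X$ is not affine.

Define a morphism $\A^3_R=\Spec R[u,v,w]\to X$ by
\[
z=au+bv,\qquad x=u(1+z)+bw,\qquad y=v(1+z)-aw.
\]
Over the open sets where $a$, $b$ or $1+z$ is invertible, it is a trivial $\A^1$-bundle with coordinate $v$, $u$ or $w$ respectively. The preimage of $\sigma$ is $\{u+bw=v-aw=0\}$, whose complement is $(\pp R)\times\A^1$. So $X\setminus\sigma$ is a model. It is exotic by Lemma \ref{extend}.

\smallskip
\textbf{Case 4:}
Some prime number $p$ is not invertible in $R$. If $p\neq0$ in $R$, put $\pi=p$. Otherwise let $\pi$ be a non-unit which is not a zero divisor. Since $\Spec R$ is reduced and connected, $\pi$ is a non-zero non-unit on some irreducible component. So there is a homomorphism to a discrete valuation ring $R'$ in which $\pi$ is a non-zero non-unit. Put
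\[
f=z^{p^2}-y-y^{p^2+p},\qquad X=\{\pi w=f\}\subset\A^3_R,
\]
and let $\sigma$ be the origin. In characteristic $p$, the curve $f=0$ is an affine line, parametrised by
\[
y=\tau^{p^2},\qquad z=\tau+\tau^{p^2+p}.
\]
The inverse is given by the polynomial $T=z-y(z^p-y^{p+1})$. So $X$ is smooth over $R$, and its fibres are affine planes. Asanuma proved that this hypersurface is not isomorphic to the plane over $R'$ \cite[Theorem 5.1]{asa}. By Lemma \ref{extend}, it remains to show that $X\setminus\sigma$ is a model. We prove
\[
(X\setminus\sigma)\times\A^1\cong(\pp R)\times\A^1.
\]

By base change we may assume that $R=\Z$ or $R=\mathbb F_p[\pi]$. Let $s$ be the coordinate of $\A^1$ and put $r=\pi s$. Then $\cO(X)[s]=R[y,z,r][J/\pi]$, where $J$ is the ideal $(\pi,f,r)$ of $R[y,z,r]$. This polynomial ring also has the coordinates
\[
\tau=r+T,\qquad y'=y-\tau^{p^2},\qquad z'=z-\tau-\tau^{p^2+p}.
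\]
The parametrisation above shows that $J=(\pi,y',z')$. Hence
\[
\cO(X)[s]=R[\tau,\ y'/\pi,\ s'],\qquad s'=(\tau^py'-z')/\pi.
\]
On $\sigma\times\A^1$ we have $y=z=0$ and $\tau=\pi s$, so $s'=s$. Thus $\sigma\times\A^1$ is a graph over the $s'$-axis of $\A^3_R$. Its complement is $(\pp R)\times\A^1$, as required.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a Noetherian ring of finite Krull dimension with connected spectrum. The following are equivalent.
\begin{enumerate}
\item Every $U\in Sm/R$ of relative dimension two which is isomorphic to $\pp R$ in $\mathbf H(R)$ is isomorphic to $\pp R$ as an $R$-scheme.
\item $R$ is a field, or $R$ is a one-dimensional seminormal $\Q$-algebra with $2\Pic(R)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{field} and \ref{curve} show that (2) implies (1). Assume (1). By Proposition \ref{exotic}, $R$ is seminormal of dimension at most one. If its dimension is zero, it is a field. Otherwise it is a $\Q$-algebra by the same proposition, and $2\Pic(R)=0$ by Theorem \ref{curve}.
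\end{proof}

\begin{example}
There are no exotic models over $\mathbb F_p(t)$, $\mathbb C[t]$, $\mathbb C[a,b]/(ab)$ or $\mathbb R[a,b]/(a^2+b^2-1)$. There are exotic models over $\Z$, $\mathbb F_p[[t]]$, $\mathbb C[t^2,t^3]$ and $\mathbb C[a,b]$. Over a smooth complex affine curve of positive genus there are uncountably many.
\end{example}

\end{document}
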